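# Superhedging irregular American claims without a reference measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouhadou, Fakhouri and Ouknine proved an optional decomposition and a superhedging duality for American claims with an optional payoff. They assume a single reference measure, locally bounded prices and uniform integrability. For nonnegative payoffs and supermartingales, we extend both theorems to an arbitrary analytic family of possibly mutually singular models, with no uniform integrability assumption. One strategy works in all models and attains the price. The family need not be convex, compact, or stable under conditioning or pasting, and prices may have jumps and no diffusion part. These results use a medial limit, which exists under the continuum hypothesis or Martin's axiom. For a single model we remove local boundedness and class (D), allow signed payoffs, and use no extra axiom.

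## 1. Introduction

### 1.1 Known results

Write $H\bullet X$ for the stochastic integral. Fix a measure $P$ and a locally bounded price process $X$. Extending the càdlàg theory of Kramkov [Kr] and Föllmer–Kabanov [FK], Bouhadou, Fakhouri and Ouknine [BFO] prove two theorems.

First, an optional process that is a strong supermartingale of class (D) under every equivalent local martingale measure can be written
$$S=S_0+H\bullet X-A-C_-,\qquad C_t=\sum_{s\le t,\ s<T}(S_s-S_{s+}),\tag{1}$$
with $A$ adapted, right-continuous and nondecreasing, and $A_0=C_{0-}=0$ [BFO, Theorem 3.8].

Second, an optional payoff $\xi$ has superhedging price $\sup_Q\sup_\tau E^Q[\xi_\tau]$, provided $|\xi|$ is dominated by a wealth process that is a true martingale under all those measures [BFO, Theorems 6.2 and 6.7]. They name mutually singular priors as an open direction.

The closest results for singular priors are the following.

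* Bouchard and Nutz [BN] prove decomposition and duality in discrete time, for families with a product structure.
* Nutz [N3] proves a decomposition of càdlàg supermartingales, and a duality for European claims, under a *dominating diffusion* condition. This excludes pure-jump and discrete-time models. The duality also needs stability under conditioning and pasting.
* Rodrigues [Ro] treats American claims. He needs a càdlàg payoff of class (D), a strengthened dominating diffusion condition, and the same stability. He raises the question of irregular payoffs.
* Bouchard and Tan [BT] dispense with dominating diffusion for European payoffs with a continuity property and sufficiently rich families.
* Guo and Obłój [GO] treat American claims for continuous prices with convex volatility constraints.

### 1.2 Setting

Let $\Omega$ be Polish and let $\mathbb F=(\mathcal F_t)_{t\le T}$ be a filtration of countably generated $\sigma$-fields with $\mathcal F_T=\mathcal B(\Omega)$. Write $\mathbb F_+$ for its right-continuous version. Under a probability $Q$ we use the usual augmentation $\mathbb F^Q$.

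The price $X$ is an adapted càdlàg $\mathbb R^d$-valued process, normalised so that $X_0=0$. We assume that it is *locally bounded below*: there are increasing $\mathbb F_+$-stopping times $\rho_j$, with $\rho_j(\omega)=T$ for large $j$, such that the coordinates of each $X^{\rho_j}$ are bounded below. This covers nonnegative prices, continuous prices and prices with bounded jumps.

Let $\mathfrak M$ be the set of probabilities under which $X$ is a local martingale. Fix **any nonempty analytic set $\mathcal Q\subset\mathfrak M$**. A set is *polar* if it is null for every $Q\in\mathcal Q$. A property holds *quasi-surely* (q.s.) if it holds a.s. under every $Q\in\mathcal Q$. Put
$$\mathcal M=\{Q\in\mathfrak M:\ Q(N)=0\text{ for every polar Borel set }N\}.$$

Let $\mathcal P$ be the predictable $\sigma$-field of $\mathbb F$ on $Z=\Omega\times(0,T]$, and $\mathcal P^u$ its universal completion. By [Ka], $[X]$ has a Borel version valid under all $Q\in\mathfrak M$. With $\kappa=\operatorname{tr}[X]$, define a finite measure on $\mathcal P$ by
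$$\beta^Q(B)=E^Q\Big[(1+\kappa_T)^{-1}\int_0^T1_B\,d\kappa\Big].$$
A $\mathcal P^u$-measurable $H:Z\to\mathbb R^d$ agrees $\beta^Q$-a.e. with a predictable process. Neither its integrability nor its integral under $Q$ depends on the choice of that process.

A *strategy* is such an $H$ that is $X$-integrable under every $Q\in\mathcal Q$. It is one function, independent of the model. It is non-anticipative: $H_t(\omega)=H_t(\omega')$ whenever $\mathcal F_{t-}$ does not separate $\omega$ from $\omega'$.

A *payoff* is a map $\xi:\Omega\times[0,T]\to[0,\infty)$ that is $\mathbb F^Q$-optional for each $Q\in\mathfrak M$ and upper semianalytic, meaning that the sets $\{\xi>c\}$ are analytic. Every nonnegative $\mathbb F_+$-optional process is a payoff.

Theorems A and B use a *medial limit*.

> **(ML)** There is a linear functional $\operatorname{Lim}$ on $\ell^\infty$, with $\liminf\le\operatorname{Lim}\le\limsup$, that has the following property. For uniformly bounded measurable functions $f_n$ on any finite measure space, $\operatorname{Lim}f_n$ is measurable for the completion and $\int\operatorname{Lim}f_n=\operatorname{Lim}\int f_n$.

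This holds under the continuum hypothesis (Mokobodzki, see [Me]) and under Martin's axiom [Fr, §538]. It is not provable in ZFC [La]. It is an established tool in non-dominated analysis [N1, N2, BK].

### 1.3 Results

**Theorem A (duality).** *Assume (ML). For every payoff $\xi$,*
$$\sup_{Q\in\mathcal M}\ \sup_{\tau}E^Q[\xi_\tau]=\inf\{x:\ x+H\bullet X\ge\xi\text{ on }[0,T]\text{ q.s., for some strategy }H\},$$
*where $\tau$ runs over the $\mathbb F^Q$-stopping times with values in $[0,T]$. The infimum is attained whenever it is finite.*

**Theorem B (decomposition).** *Assume (ML). Let $S\ge0$ be $\mathbb F_+$-optional with $S_0$ bounded. Then $S$ is a strong supermartingale under every $Q\in\mathcal M$ if and only if there is one strategy $H$ such that $S_0+H\bullet X-S$ is nondecreasing q.s. In that case (1) holds under every $Q\in\mathcal Q$ with this $H$.*

**Theorem C (one model, in ZFC).** *Let $X$ be any $\mathbb R^d$-valued càdlàg local martingale on any filtered probability space satisfying the usual conditions. Let $\mathcal M^e$ be its set of equivalent local martingale measures.*

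*(a) Every optional process that is a strong supermartingale under all $Q\in\mathcal M^e$ has a decomposition (1), with $H\bullet X$ a supermartingale under all $Q\in\mathcal M^e$.*

*(b) Let $\xi$ be real-valued and optional, with $\xi_T^-\in L^1(Q)$ for each $Q\in\mathcal M^e$. Put*
$$v=\sup\{E^Q[\xi_\tau]:\ Q\in\mathcal M^e,\ \tau\le T\text{ a stopping time},\ \xi_\tau^-\in L^1(Q)\}.$$
*A real number $x$ satisfies $x\ge v$ if and only if $x+H\bullet X\ge\xi$ for some $H$ such that $H\bullet X$ is a supermartingale under all $Q\in\mathcal M^e$.*

Theorem C contains the decomposition and both dualities of [BFO]: under their hypotheses every superhedge dominates a martingale, and so is a supermartingale. It also covers $S_t=\xi_t=Y_t1_{\{t\le T/2\}}$, where the price $Y$ is a reciprocal three-dimensional Bessel process. This process is neither right-continuous nor of class (D).

Theorems A and B are the main contribution. They need no reference measure, dominating diffusion, dynamic programming structure, path regularity or class (D) condition. To my knowledge they are new already for bounded European claims and bounded càdlàg supermartingales in pure-jump markets. They do not formally contain [N3, Ro], which work in ZFC and allow $\sigma$-martingales and signed claims. Section 8 shows that both the dual set $\mathcal M$ and universal measurability are needed.

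The proof constructs no quasi-sure value process. Theorem C gives a hedge under each mixture of the models. We describe hedges by proportions of wealth, so that log-wealth is concave in the strategy and yields a convex a priori bound. A capacitability argument then produces one hedge for all models.

We use standard stochastic calculus [JS, Pr, SC] and standard facts on analytic sets [BS, Ch. 7]. *Forward convex combinations* of $(f_n)$ are elements $\tilde f_n\in\operatorname{conv}\{f_n,f_{n+1},\dots\}$.

## 2. One model

We use four classical results.

* **Mertens** [DM, Appendix I]. An optional strong supermartingale has finite left and right limits. If it is of class (D), the sum $C$ in (1) is integrable and $S+C_-$ is a càdlàg supermartingale.
* **Föllmer–Kabanov** [FK, Theorem 1]. A càdlàg local supermartingale under all $Q\in\mathcal M^e$ has the form $Y_0+H\bullet X-A$, with $A$ adapted, càdlàg, nondecreasing and null at $0$. No local boundedness of $X$ is needed.
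* **Dellacherie–Lenglart** [DL]. A supermartingale system indexed by stopping times is aggregated by an optional strong supermartingale.
* **Ansel–Stricker** [AS]. A stochastic integral of a local martingale that dominates a martingale is a local martingale and a supermartingale.

**Proof of Theorem C(a).** We localise the argument of [BPT, BFO]. Let $\sigma_n=\inf\{t:S_t>n\}\wedge T$. The paths of $S$ are bounded, so $\sigma_n=T$ eventually. For $Q\in\mathcal M^e$ and a stopping time $\tau$,
$$E^Q[S_T\mid\mathcal F_{\tau\wedge\sigma_n}]\le S_{\tau\wedge\sigma_n}\le n\vee S_{\sigma_n}.$$
Thus $S^{\sigma_n}$ is of class (D), and $(S+C_-)^{\sigma_n}$ is a càdlàg $Q$-supermartingale. The Föllmer–Kabanov theorem applied to $S+C_-$ gives (1). Finally, $S_0+H\bullet X\ge S\ge E^Q[S_T\mid\mathcal F_\cdot]$, so Ansel–Stricker applies.

**Proof of Theorem C(b).** The "if" part is optional sampling. For the converse assume $v<\infty$, and let $P$ be the underlying measure. The set $\mathcal M^e$ is stable under pasting. Write $Q\otimes_\sigma Q'$ for the measure that equals $Q$ on $\mathcal F_\sigma$ and has the conditional expectations of $Q'$ given $\mathcal F_\sigma$.

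Let $L$ be the càdlàg martingale $-E^P[\xi_T^-\mid\mathcal F_\cdot]$, and put $\zeta=\xi\vee L$. Given $Q$ and $\tau$, put $Q'=Q\otimes_\tau P$. Then $E^Q|L_\tau|=E^{Q'}[\xi_T^-]<\infty$. Let $\tau'=\tau$ on $\{\xi_\tau\ge L_\tau\}$ and $\tau'=T$ elsewhere. Then $\xi_{\tau'}^-\in L^1(Q')$ and
$$E^Q[\zeta_\tau]\le E^{Q'}[\xi_{\tau'}]\le v.$$
In particular $\zeta_\tau\in L^1(Q)$. Define
$$V(\sigma)=\operatorname*{ess\,sup}_{Q\in\mathcal M^e,\ \tau\ge\sigma}E^Q[\zeta_\tau\mid\mathcal F_\sigma].$$
We have $V(\sigma)=V(\sigma')$ on $\{\sigma=\sigma'\}$. Pasting on events of $\mathcal F_\sigma$ shows that the family is directed upwards. So some sequence $E^{Q_n}[\zeta_{\tau_n}\mid\mathcal F_\sigma]\ge\zeta_\sigma$ increases to $V(\sigma)$. For $\rho\le\sigma$, monotone convergence gives
$$E^Q[V(\sigma)\mid\mathcal F_\rho]=\lim_nE^{Q\otimes_\sigma Q_n}[\zeta_{\tau_n}\mid\mathcal F_\rho]\le V(\rho),\qquad E^Q[V(\sigma)]\le v.$$

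The system is therefore aggregated by an optional process $V$, which is a strong supermartingale under every $Q\in\mathcal M^e$. The section theorem gives $V\ge\xi$. Also $V_0\le v$ a.s., because $\mathcal M^e$ contains every probability with a bounded, strictly positive, $\mathcal F_0$-measurable density. Part (a) now gives $v+H\bullet X\ge V\ge\xi$. ∎

## 3. Mixtures

We return to the setting of Section 1.2. Replacing $\rho_j$ by $\rho_j\wedge\inf\{t:|X_t|>j\}$, we may assume that $|X_t|\le j$ for $t<\rho_j$. A *mixture* is a measure $\bar Q=\int Q\,m(dQ)$, with $m$ a Borel probability on $\mathcal Q$. Note that $\beta^{\bar Q}=\int\beta^Q\,m(dQ)$. Put $h(y)=y^2\wedge|y|$.

**Lemma 1.**

*(a) The set $\mathfrak M$ is Borel and closed under barycentres. Every mixture belongs to $\mathcal M$.*

*(b) Under $Q\in\mathfrak M$, the process $X^{\rho_j}$ is an $\mathcal H^1$-martingale, and*
$$E^Q\Big[\operatorname{tr}\langle X^c\rangle_{\rho_j}+\sum_{s\le\rho_j}h(|\Delta X_s|)\Big]<\infty.$$

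*(c) A strategy $H$ is $X$-integrable under every mixture $\bar Q$. A Borel version of its $\bar Q$-integral is a version of its $Q$-integral for $m$-a.e. $Q$.*

*Proof.* Under $Q\in\mathfrak M$ the coordinates of $X^{\rho_j}$ are supermartingales bounded below. Hence $E^Q[\sup_t|X_t^{\rho_j}|]\le c_j$, with $c_j$ independent of $Q$. So $Q\in\mathfrak M$ if and only if, for every $j$, this bound holds and $E^Q[1_A(X_t^{\rho_j}-X_s^{\rho_j})]=0$ for $s<t$ and $A\in\mathcal F_s$. Countably many $(s,t,A)$ suffice. These conditions are Borel and pass to barycentres. Mixtures vanish on polar sets, so (a) follows.

For (b), let $f(x)=(1+|x|^2)^{1/2}$. Its gradient is bounded. For $|x|\le j$ its Hessian is at least $cI$, and $f(x+u)-f(x)-\nabla f(x)\cdot u\ge c\,h(|u|)$, with $c=c(j)>0$. Apply Itô's formula to $f(X^{\rho_j})$ and take expectations.

For (c), we may take $H$ predictable. For bounded integrands the claim follows by a monotone class argument. Indeed, elementary integrals are pathwise, and a subsequence converging uniformly $\bar Q$-a.s. does so $Q$-a.s. for $m$-a.e. $Q$.

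In general put $I_n=(H1_{\{|H|\le n\}})\bullet X$. Take any $n_k,n_k'\to\infty$ and predictable $|g_k|\le1$. Then $(g_k\bullet(I_{n_k}-I_{n_k'}))_T\to0$ in probability under $m$-a.e. $Q$, hence under $\bar Q$. Thus $(I_n)$ is Cauchy in the semimartingale topology of $\bar Q$, which is equivalent to $X$-integrability of $H$ [SC, §4]. The same subsequence argument identifies the limits. ∎

## 4. Medial limits of strategies

From now on assume (ML). For $a_n\ge0$ put $\operatorname{Lim}a_n=\sup_k\operatorname{Lim}_n(a_n\wedge k)$. This extension is monotone, additive and positively homogeneous. If $\operatorname{Lim}|a_n|<\infty$, put $\operatorname{Lim}a_n=\operatorname{Lim}a_n^+-\operatorname{Lim}a_n^-$. This is linear on such sequences.

The next lemma is a Komlós-type theorem with a prescribed limit.

**Lemma 2.** *Let $(f_n)$ be bounded in $L^1(\lambda)$, with $\lambda$ finite. Then $\operatorname{Lim}|f_n|<\infty$ a.e., and some forward convex combinations of $(f_n)$ converge a.e. to $\operatorname{Lim}f_n$.*

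*Proof.* Let $c=\sup_n\|f_n\|_1$. The first claim follows from $\int\operatorname{Lim}(|f_n|\wedge k)\,d\lambda\le c$. For the second we imitate the weak law of large numbers.

The function $a(t)=\operatorname{Lim}\lambda(|f_n|>t)$ is nonincreasing, and $\int_0^\infty a\le c$ by (ML). Hence $ta(t)\to0$, and
$$\delta_N:=\frac1N\int_0^N2ta(t)\,dt+Na(N)\longrightarrow0.$$
Fix $N$. Put $g_n=(-N)\vee f_n\wedge N$ and $g^{(N)}=\operatorname{Lim}g_n$. By (ML), $\operatorname{Lim}\|g_n\|_2^2=\int_0^N2ta(t)\,dt$, and $\operatorname{Lim}\int u(g_n-g^{(N)})\,d\lambda=0$ for bounded $u$. Consequently
$$\operatorname{Lim}_n\Big[\big\|u+\tfrac1N(g_n-g^{(N)})\big\|_2^2+\lambda(|f_n|>N)\Big]\le\|u\|_2^2+\frac{\delta_N}N.$$
Since $\liminf\le\operatorname{Lim}$, we can choose $n_1,\dots,n_N\ge N$ successively so that
$$\Big\|\frac1N\sum_ig_{n_i}-g^{(N)}\Big\|_2^2+\sum_i\lambda(|f_{n_i}|>N)\le\delta_N+\frac1N.$$
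Thus $N^{-1}\sum_if_{n_i}-g^{(N)}\to0$ in measure, while $g^{(N)}\to\operatorname{Lim}f_n$ a.e. Pass to a subsequence. ∎

For $s$ in $\mathbb D=(\mathbb Q\cap[0,T])\cup\{T\}$ choose countable algebras $\mathcal A_s$ that generate $\mathcal F_s$ and increase with $s$. An *elementary process* is a finite linear combination of indicators of sets $A\times(s,t]$, with $s<t$ in $\mathbb D$ and $A\in\mathcal A_s$. These processes form an algebra that generates $\mathcal P$.

Let $\mathfrak B$ be the smallest class of bounded functions on $Z$ that contains the elementary processes and is closed under $\operatorname{Lim}$ of uniformly bounded sequences. We have $g+\operatorname{Lim}f_n=\operatorname{Lim}(g+f_n)$ and $g\operatorname{Lim}f_n=\operatorname{Lim}(gf_n)$. Using minimality first for elementary $g$ and then for $g\in\mathfrak B$, we see that $\mathfrak B$ is an algebra. It is closed under bounded pointwise limits, so it is the space of bounded measurable functions of a $\sigma$-field $\mathcal G$. By (ML),
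$$\mathcal P\subset\mathcal G\subset\mathcal P^u.$$

A sequence of strategies can blow up in directions that a given model does not see. We therefore need a limit that ignores such directions.

**Lemma 3.** *For $\mathcal G$-measurable $K^n:Z\to\mathbb R^d$ there is a $\mathcal G$-measurable $K$, denoted $\Lambda(K^n)$, such that for all $z\in Z$ and $u\in\mathbb R^d$,*
$$\operatorname{Lim}|K^n(z)\cdot u|<\infty\quad\Longrightarrow\quad K(z)\cdot u=\operatorname{Lim}\,K^n(z)\cdot u.$$

*Proof.* Fix $z$ and let $L$ be the subspace of those $u$ that satisfy the premise. Let $\Pi$ be an orthogonal projection whose range contains $L$, starting with the identity. Put $w_n=\Pi K^n(z)$, so that $w_n\cdot u=K^n(z)\cdot u$ for $u\in L$.

If $\operatorname{Lim}|w_n|<\infty$, define $K(z)=\operatorname{Lim}w_n$ coordinatewise and stop. Otherwise $a_k=\operatorname{Lim}_n(|w_n|\wedge k)\to\infty$. With $0/0=0$, put
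$$B=\operatorname{Lim}_k\ \frac1{1+a_k}\operatorname{Lim}_n\Big[(|w_n|\wedge k)\frac{w_nw_n^\top}{|w_n|^2}\Big].$$
This matrix is positive semidefinite, has trace $1$, and satisfies $B=\Pi B\Pi$. For $u\in L$ we have $(|w_n|\wedge k)(w_n\cdot u)^2/|w_n|^2\le|u|\,|w_n\cdot u|$, so $u^\top Bu=0$. Hence $\operatorname{ran}\Pi\cap\ker B$ contains $L$ and is strictly smaller than $\operatorname{ran}\Pi$.

Replace $\Pi$ by the projection onto this subspace and repeat. The procedure stops after at most $d$ replacements, and each step is $\mathcal G$-measurable in $z$. ∎

The following lemma will convert proportions of wealth into numbers of shares. Aggregating integrals by medial limits is an idea of Nutz [N1]. We write $\mathcal E$ for the stochastic exponential.

**Lemma 4.** *If $\pi$ is a $\mathcal G$-measurable strategy, there is a $\mathcal G$-measurable $w$ such that $w=\mathcal E(\pi\bullet X)_-$ holds $\beta^Q$-a.e. for every $Q\in\mathcal Q$.*

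*Proof.* Call a family $(Y^Q)_{Q\in\mathcal Q}$ of predictable processes *representable* if one real $\mathcal G$-measurable $Y$ equals $Y^Q$, $\beta^Q$-a.e., for all $Q$. Such families form a vector space. This space is closed under convergence in $\beta^Q$-measure for each $Q$: by (ML), $\tan(\operatorname{Lim}\arctan Y_n)$ represents the limit. Here and below undefined values are set to $0$.

Fix a coordinate $M$ of some $X^{\rho_j}$. We claim that $(f\bullet M)_-$ is representable for every $f\in\mathfrak B$. For elementary $f$ it is defined pathwise and is predictable.

Suppose $f=\operatorname{Lim}f_n$, with $(f_n)$ uniformly bounded in $\mathfrak B$, and let $Y_n$ represent $(f_n\bullet M)_-$. Fix $Q$. By Davis' inequality, $(Y_n)$ is bounded in $L^1(\beta^Q)$. Lemma 2 on two disjoint copies of $Z$ gives forward convex combinations, with common weights, such that $\tilde f_n\to f$ and $\tilde Y_n\to\operatorname{Lim}Y_n$, $\beta^Q$-a.e. Dominated convergence for stochastic integrals gives $\operatorname{Lim}Y_n=(f\bullet M)_-$, $\beta^Q$-a.e. The claim follows by minimality of $\mathfrak B$.

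By truncation and localisation, $(K\bullet X)_-$ is representable for every $\mathcal G$-measurable strategy $K$. Consider the Picard iterates $W^0=1$ and $W^{n+1}=1+(W_-^n\pi)\bullet X$. By induction each $W_-^n$ is representable. Under each $Q$ they converge to $\mathcal E(\pi\bullet X)_-$ uniformly in probability [Pr, Ch. V, §3]. ∎

## 5. A capacitability lemma

The next lemma abstracts Mokobodzki's method for separating measure-convex sets of measures (see [Ta]).

**Lemma 5.** *Let $\Theta$ be a nonempty analytic set, $\mathcal K$ a set, $F:\mathcal K\times\Theta\to[0,\infty]$ a function, and $a\ge0$. Let $(\varphi_k)$ be a sequence of Borel functions $\Theta\to[0,\infty)$. Assume:*

1. *For every sequence $(K^n)$ in $\mathcal K$, some $K\in\mathcal K$ satisfies $F(K,\cdot)\le\limsup_nF(K^n,\cdot)$.*
2. *Each finite convex combination of the $\varphi_k$ dominates $F(K,\cdot)$ for some $K\in\mathcal K$.*
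3. *For every Borel probability $m$ on $\Theta$, $\inf_k\int\varphi_k\,dm\le a$.*

*Then some $K\in\mathcal K$ satisfies $F(K,\theta)\le a$ for all $\theta\in\Theta$.*

*Proof.* For $A\subset\Theta$ put $\gamma(A)=\inf_K\sup_{\theta\in A}F(K,\theta)$. Applying assumption 1 to near-minimisers shows that the infimum is attained, and that $\gamma(A_n)\uparrow\gamma(A)$ whenever $A_n\uparrow A$. So it suffices to rule out $\gamma(\Theta)>a'>a$.

The graph of $\theta\mapsto(\varphi_k(\theta))_k$ is analytic. Hence there is a continuous surjection $g:\mathbb N^{\mathbb N}\to\Theta$ such that every $\varphi_k\circ g$ is continuous. If $\gamma(\Theta)>a'$, we can choose $n_1,n_2,\dots$ successively so that
$$\gamma(g(N_j))>a'\quad\text{for all }j,\qquad N_j=\{\alpha:\alpha_i\le n_i\text{ for }i\le j\}.$$

The set $N=\bigcap_jN_j$ is compact. By the minimax theorem and assumption 3,
$$\inf_{\varphi\in\operatorname{conv}\{\varphi_k\}}\ \max_N\ \varphi\circ g=\sup_m\ \inf_k\int\varphi_k\circ g\,dm\le a,$$
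where $m$ runs over the probabilities on $N$. So for some convex combination $\varphi$, the open set $\{\varphi\circ g<a'\}$ contains $N$. It then contains some $N_j$, because any sequence $\alpha^j\in N_j$ has a cluster point in $N$. Assumption 2 gives $\gamma(g(N_j))\le a'$, a contradiction. ∎

We deduce a description of $\mathcal M$, essentially due to Mokobodzki.

**Lemma 6.** *Every $Q\in\mathcal M$ is absolutely continuous with respect to a mixture.*

*Proof.* Mixtures are closed under countable convex combinations. So some mixture $\bar Q$ maximises the mass of the $\bar Q$-absolutely continuous part of $Q$. The remaining part $Q_s$ is then singular to every mixture.

Apply Lemma 5 with $\Theta=\mathcal Q$ and $a=0$. Let $\mathcal K$ be the set of universally measurable $f:\Omega\to[0,1]$, and put
$$F(f,Q')=\int f\,dQ'+\int(1-f)\,dQ_s.$$
Take $\varphi_k=F(1_{A_k},\cdot)$, where $(A_k)$ enumerates $\mathcal A_T$. Assumption 1 follows from (ML), assumption 2 from linearity, and assumption 3 from singularity.

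We obtain $f$ such that $\{f=1\}$ is polar and carries $Q_s$. A Borel subset of it also carries $Q_s$. Since $Q\in\mathcal M$, it follows that $Q_s=0$. ∎

## 6. One strategy for all models

Let $\mathbb T=\{(s,t):0\le s\le t\le T\}$, and let $\eta:\Omega\times\mathbb T\to[-\infty,\infty)$ be upper semianalytic. Say that $\pi$ *works under $Q$* if, under $Q$, it is $X$-integrable, $\pi\cdot\Delta X>-1$, and $R=\log\mathcal E(\pi\bullet X)$ satisfies
$$R_t-R_s\ge\eta_{s,t}\quad\text{for all }(s,t)\in\mathbb T,\text{ a.s.}$$

**Proposition 7.** *Let $b\ge0$. Suppose that under each mixture some predictable $\pi$ works and has $R\ge-b$. Then one $\mathcal G$-measurable $\pi$ works under every $Q\in\mathcal Q$.*

The proof occupies this section.

### Step 1. A relaxed log-wealth

Put $\psi_0(y)=y-\log(1+y)$ for $y>-1$, and $\psi_0(y)=\infty$ otherwise. For $0<\varepsilon\le\frac12$, let $\psi_\varepsilon$ equal $\psi_0$ on $[\varepsilon-1,\infty)$ and continue it to the left by its tangent line. Then $\psi_\varepsilon$ is convex, $\psi_\varepsilon\uparrow\psi_0$ as $\varepsilon\downarrow0$, and for positive constants $c,C_\varepsilon$,
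$$c\,h\le\psi_\varepsilon\le C_\varepsilon h,\qquad(1+y)^-\le2\varepsilon\psi_\varepsilon(y).\tag{2}$$
The last inequality holds because the tangent has slope $1-1/\varepsilon\le-1/(2\varepsilon)$.

Fix $Q\in\mathfrak M$. Let $\mu$ be the jump measure of $X$ and $\nu$ its compensator. Write $\langle X^c\rangle=\int\sum_{i\le d}\sigma^i(\sigma^i)^\top d\kappa^c$, with predictable vectors $\sigma^i$ and $\kappa^c=\operatorname{tr}\langle X^c\rangle$. Define measures on $\mathcal P\otimes\mathcal B(\mathbb R^d)$ by
$$\lambda^c(f)=E^Q\int_0^T\sum_if(t,\sigma_t^i)\,d\kappa_t^c,\qquad\lambda^d(f)=E^Q[f*\mu_T]=E^Q[f*\nu_T].$$
They are $\sigma$-finite by Lemma 1(b). They vanish on $B\times\mathbb R^d$ when $\beta^Q(B)=0$, so under $Q$ we may replace $\mathcal G$-measurable processes by predictable versions.

For a process $K$, write $y=y_K$ for the function $(z,u)\mapsto K(z)\cdot u$. The *energy* of $K$ is $\lambda^c(y^2)+\lambda^d(h(y))$. If it is finite, splitting the jumps at $|y|=1$ shows that $(\int_0^TK^\top d[X]K)^{1/2}$ is integrable. Hence
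$$K\bullet X=K\bullet X^c+y*(\mu-\nu)\in\mathcal H^1.$$
Define
$$\Gamma^\varepsilon(K)=\tfrac12\int K^\top d\langle X^c\rangle K+\psi_\varepsilon(y)*\mu,\qquad J(K)=(1+y)^-*\nu,$$
and, for $K$ of finite energy,
$$R^\varepsilon(K)=K\bullet X-\Gamma^\varepsilon(K)-J(K).$$
The increments of $\Gamma^\varepsilon$ are convex in $K$, and those of $R^\varepsilon$ are concave. By (2), $E^Q[\Gamma^\varepsilon(K)_T]$ is comparable to the energy, and
$$E^Q[J(K)_T]\le2\varepsilon E^Q[\Gamma^\varepsilon(K)_T].\tag{3}$$
If $K$ is $X$-integrable and $K\cdot\Delta X>-1$, then
$$J(K)=0,\qquad\log\mathcal E(K\bullet X)=K\bullet X-\Gamma^0(K).\tag{4}$$

The purpose of $J$ is the following identity. Let $\chi(y)=\log(1+y)$ for $y\ge0$ and $\chi(y)=y\vee(-1)$ for $y\le0$. Then $\chi^2\le h$ and $y=\chi(y)+\psi_0(y^+)-(1+y)^-$. Substitution gives
$$R^\varepsilon(K)=N(K)-B^\varepsilon(K),\tag{5}$$
where
$$\begin{aligned}N(K)&=K\bullet X^c+\chi(y)*(\mu-\nu),\\ B^\varepsilon(K)&=\tfrac12\int K^\top d\langle X^c\rangle K+\psi_0(y^+)*\nu+\big[\psi_\varepsilon(-y^-)+(1+y)^-\big]*\mu.\end{aligned}$$
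Here $N(K)$ is a square-integrable martingale. The process $B^\varepsilon(K)$ integrates nonnegative continuous functions of $y$ against random measures that do not depend on $K$.

### Step 2. A lower semicontinuous loss

The set
$$\Sigma=\{(\omega,s,t,r)\in\Omega\times\mathbb T\times[-\infty,\infty):\ r\le\eta_{s,t}(\omega)\}$$
is analytic. Hence so is the set $\Theta$ of probabilities $\theta$ with $\theta(\Sigma)=1$ whose $\Omega$-marginal $Q_\theta$ lies in $\mathcal Q$. Taking $r=-\infty$ shows that each $Q\in\mathcal Q$ is such a marginal. Under $\theta$, the times $s,t$ need not be stopping times.

For $\mathcal G$-measurable $K$ of finite energy under $Q_\theta$, put
$$\ell(K)=\big(r-R^\varepsilon(K)_t+R^\varepsilon(K)_s\big)^++\varepsilon\Gamma^\varepsilon(K)_T,\qquad F_\varepsilon(K,\theta)=\int\ell(K)\,d\theta,$$
with the processes computed under $Q_\theta$. For infinite energy put $F_\varepsilon(K,\theta)=\infty$. Then $F_\varepsilon$ is convex in $K$.

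We claim that $K=\Lambda(K^n)$ satisfies
$$F_\varepsilon(K,\theta)\le\limsup_nF_\varepsilon(K^n,\theta)\qquad\text{for all }\theta\in\Theta,\ 0<\varepsilon\le\tfrac12.\tag{6}$$

Work under $Q_\theta$ and assume that the right side is finite. After we discard finitely many terms, by setting them to $0$, the energies of the $K^n$ are bounded. This does not change any medial limit. Choose a finite measure $\lambda$ equivalent to $\lambda^c+\lambda^d$ with bounded density. Since $|y|\le1+h(y)$, the functions $y_{K^n}$ are bounded in $L^1(\lambda)$. Lemmas 2 and 3 give forward convex combinations $\tilde K^n$ with
$$y_{\tilde K^n}\to y_K\qquad(\lambda^c+\lambda^d)\text{-a.e.}\tag{7}$$
By convexity, the $\tilde K^n$ have bounded energies and $\limsup F_\varepsilon(\tilde K^n,\theta)\le\limsup F_\varepsilon(K^n,\theta)$. By Fatou's lemma, $K$ has finite energy.

A bounded sequence in $L^2$ that converges a.e. converges weakly. So $y_{\tilde K^n}\to y_K$ weakly in $L^2(\lambda^c)$, and $\chi(y_{\tilde K^n})\to\chi(y_K)$ weakly in $L^2(\lambda^d)$. Integration against $X^c$ and against $\mu-\nu$ is bounded and linear for these norms, with values in $\mathcal H^2$. Hence $N(\tilde K^n)\to N(K)$ weakly in $\mathcal H^2$.

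By Mazur's lemma and Doob's inequality, there are convex weights $(a_{nk})_{k\ge n}$ such that
$$\sum_ka_{nk}N(\tilde K^k)\to N(K)\quad\text{uniformly on }[0,T],\text{ a.s.}$$
By (7) and the pathwise Fatou lemma, almost surely and for all $s\le t$,
$$B^\varepsilon(K)_t-B^\varepsilon(K)_s\le\liminf_k\big(B^\varepsilon(\tilde K^k)_t-B^\varepsilon(\tilde K^k)_s\big),$$
and likewise $\Gamma^\varepsilon(K)_T\le\liminf_k\Gamma^\varepsilon(\tilde K^k)_T$. Using (5) and the convexity of the positive part, we obtain
$$\ell(K)\le\liminf_n\sum_ka_{nk}\ell(\tilde K^k)\qquad\theta\text{-a.s.}$$
Fatou's lemma under $\theta$ proves (6).

### Step 3. A countable family of test strategies

Let $\mathcal K_0$ be the countable set of processes $f1_{(0,\rho_j]}$, where the coordinates of $f$ are elementary with rational coefficients. Fix $\varepsilon$. Put $G(K)=K\bullet X-\Gamma^\varepsilon(K)$ and
$$g_K=\big(r-G(K)_t+G(K)_s\big)^++3\varepsilon\Gamma^\varepsilon(K)_T.$$
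This expression contains no compensator. For $K\in\mathcal K_0$ it is therefore a Borel function of $(\omega,s,t,r)$ that does not depend on the model. So $\varphi_K(\theta)=\int g_K\,d\theta$ is Borel. By (3), $F_\varepsilon(K,\cdot)\le\varphi_K$. Together with the convexity of $F_\varepsilon$, this gives assumption 2 of Lemma 5.

To check assumption 3, let $m$ be a probability on $\Theta$ and put $\bar\theta=\int\theta\,m(d\theta)$. Then $\bar\theta(\Sigma)=1$, and the $\Omega$-marginal $\bar Q$ of $\bar\theta$ is a mixture. Let $\pi$ work under $\bar Q$, with $R\ge-b$. By (4),
$$0\le\Gamma^0(\pi)\le b+\pi\bullet X.$$
So $\pi\bullet X$ is a supermartingale and $E^{\bar Q}[\Gamma^0(\pi)_T]\le b$. In particular, $\pi$ has finite energy and $\sup_t|R_t|$ is integrable. Moreover,
$$r\le R_t-R_s\le G(\pi)_t-G(\pi)_s\qquad\bar\theta\text{-a.s.}$$
Hence $\int g_\pi\,d\bar\theta\le3\varepsilon b$, and $r^+$ is $\bar\theta$-integrable. The latter fact for point masses $m$, together with Lemma 1(b), shows that every $\varphi_K$ is finite.

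We now approximate $\pi$ under $\bar Q$ in two stages. First use $\pi^j=\pi1_{\{|\pi|\le j\}}1_{(0,\rho_j]}$. Then approximate each $\pi^j$, $\beta^{\bar Q}$-a.e., by a uniformly bounded sequence in $\mathcal K_0$ supported on $(0,\rho_j]$.

At both stages the stochastic integrals converge in $\mathcal H^1$, and the processes $\Gamma^\varepsilon$ converge in $L^1$ for the supremum norm. This follows from Davis' inequality and dominated convergence. The domination comes from the finite energy of $\pi$ at the first stage, and from Lemma 1(b) and (2) at the second. Therefore
$$\inf_{K\in\mathcal K_0}\int\varphi_K\,dm=\inf_{K\in\mathcal K_0}\int g_K\,d\bar\theta\le3\varepsilon b.$$

### Step 4. Conclusion

Apply Lemma 5, with $\mathcal K$ the set of $\mathcal G$-measurable processes and with (6) as assumption 1. For each $n\ge2$ it gives $K^n$ such that
$$F_{1/n}(K^n,\theta)\le3b/n\qquad\text{for all }\theta\in\Theta.$$
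In particular $E^Q[\Gamma^{1/n}(K^n)_T]\le3b$ for all $Q\in\mathcal Q$. If $\varepsilon\ge1/n$, then $\psi_\varepsilon\le\psi_{1/n}$, so $F_\varepsilon(K^n,\theta)\le3b/n+3\varepsilon b$.

Put $\pi=\Lambda(K^n)$. By (6),
$$F_\varepsilon(\pi,\theta)\le3\varepsilon b\qquad\text{for all }\theta\text{ and }\varepsilon.\tag{8}$$

Fix $Q\in\mathcal Q$. By (8), $\pi$ has finite energy, so it is $X$-integrable. Monotone convergence gives $E^Q[\Gamma^0(\pi)_T]\le3b$, which forces $\pi\cdot\Delta X>-1$. By (4), $R^\varepsilon(\pi)\to R:=\log\mathcal E(\pi\bullet X)$ as $\varepsilon\downarrow0$. So (8) and Fatou's lemma give
$$\int(r-R_t+R_s)^+\,d\theta=0\qquad\text{whenever }Q_\theta=Q.\tag{9}$$

Take a Borel version of $R$, and consider the analytic set $\Sigma\cap\{r>R_t-R_s\}$. By the Jankov–von Neumann theorem, it has a universally measurable section over its projection to $\Omega$. Extend the section by $(s,t,r)=(0,0,-\infty)$, and let $\theta\in\Theta$ be the image of $Q$. By (9), the projection is $Q$-null. Thus $\pi$ works under $Q$. ∎

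## 7. Proofs of the main theorems

**Proof of Theorem A.** Let $v$ be the left side. Suppose $x+H\bullet X\ge\xi$ q.s., and let $Q\in\mathcal M$. By Lemma 6, $Q\ll\bar Q$ for a mixture $\bar Q$. Take a Borel version of the $\bar Q$-integral. The set of paths on which $x+H\bullet X\ge\xi$ fails is analytic. By Lemma 1(c) it is null for almost every component of $\bar Q$, hence for $\bar Q$.

Stochastic integrals are preserved under absolutely continuous changes of measure. So under $Q$, the process $x+H\bullet X$ dominates $\xi\ge0$ and is a supermartingale. Hence $x\ge v$.

Conversely, assume $v<\infty$ and let $\bar Q$ be a mixture. Its equivalent local martingale measures lie in $\mathcal M$. Theorem C(b) gives $\bar H$ such that
$$W:=1+v+\bar H\bullet X\ge1+\xi\ge1\qquad\bar Q\text{-a.s.}$$
With $\bar\pi=\bar H/W_-$ we have $W=(1+v)\mathcal E(\bar\pi\bullet X)$. So the hypothesis of Proposition 7 holds with
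$$b=\log(1+v),\qquad\eta_{0,t}=\log\frac{1+\xi_t}{1+v},\qquad\eta_{s,t}=-\infty\ \text{ for }s>0.$$
Let $\pi$ be given by Proposition 7 and $w$ by Lemma 4. Then $H=(1+v)w\pi$ is a strategy, and under every $Q\in\mathcal Q$,
$$1+v+H\bullet X=(1+v)\mathcal E(\pi\bullet X)\ge1+\xi.\qquad∎$$

**Proof of Theorem B.** Suppose $K=S_0+H\bullet X-S$ is nondecreasing q.s. As above, this remains true under each $Q\in\mathcal M$. Then $S_0+H\bullet X\ge K\ge0$. So $S_0+H\bullet X$ is a supermartingale, $K_T$ is integrable, and $S$ is a strong supermartingale.

For the converse put $U=1+S$. Work first under a fixed measure. Let $\pi$ be $X$-integrable with $\pi\cdot\Delta X>-1$, and put $Y=\mathcal E(\pi\bullet X)$. We claim that the following are equivalent:

* (i) $D=U/Y$ is nonincreasing.
* (ii) $U$ has left and right limits, and $K=U_0+(U_-\pi)\bullet X-U$ is nondecreasing.

In either case, the right-limit process $U_+$ (with $U_{T+}=U_T$) is a càdlàg semimartingale with left limits $U_-$. Integration by parts in case (i), and variation of constants in case (ii), give $dK_+=-Y\,dD_+$. Directly from the definitions, $K_{t+}-K_t=-Y_t(D_{t+}-D_t)$. Subtracting gives $K_t-K_{t-}=-Y_t(D_t-D_{t-})$. Since $Y>0$, these three identities prove the claim.

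Under a mixture, Theorem C(a) gives $\bar H$ such that $U_0+\bar H\bullet X-U$ is nondecreasing. Put $\bar\pi=\bar H/U_-$. Then $1+\bar\pi\cdot\Delta X\ge U/U_->0$, so (i) holds. Thus Proposition 7 applies with
$$\eta_{s,t}=\log(U_t/U_s),\qquad b=\log\sup U_0.$$
It gives one $\pi$ for which (i), and hence (ii), holds under every $Q\in\mathcal Q$.

Define $U_-$ on all paths as the upper limit of $U$ along the left dyadic approximations of $t$, set to $0$ where infinite. This process is $\mathcal P$-measurable. So $H=U_-\pi$ is the required strategy. The right jumps of $K$ are $S_t-S_{t+}$, so $A=K-C_-$ is right-continuous and nondecreasing. This gives (1). ∎

**Corollary 8.** *Assume (ML).*

*(a) Suppose $\mathcal Q$ contains its mixtures, and contains every local martingale measure equivalent to one of its elements. Then $\mathcal M$ can be replaced by $\mathcal Q$ in Theorem A. This applies to $\mathcal Q=\{Q\in\mathfrak M:Q(\Xi)=1\}$ for any analytic set $\Xi\subset\Omega$ for which this family is nonempty.*

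*(b) Theorem A extends to signed $\xi\ge-M$. Here $M$ is a Borel càdlàg process that is a martingale under every $Q\in\mathcal M$ and equals $x_0+H^0\bullet X$ q.s., for a constant $x_0$ and a strategy $H^0$.*

*Proof.* (a) Let $Q\in\mathcal M$, and choose a mixture $\bar Q\gg Q$. Then $(1-\delta)Q+\delta\bar Q\in\mathcal Q$ for $0<\delta<1$. Replace $\tau$ by an $\mathbb F_+$-stopping time equal to it $Q$-a.s., use $\xi\ge0$, and let $\delta\downarrow0$. The family defined by $\Xi$ is analytic and has the stated properties by Lemma 1(a).

(b) Apply Theorem A to $\xi+M$ and subtract $(x_0,H^0)$. ∎

## 8. Sharpness of the formulation

In both examples $T=1$, and $X$ and $\xi$ vanish before time $1$.

**The dual set must be $\mathcal M$.** Let $\Omega=\{\pm1,\pm2\}$, with $X_1(\omega)=\omega$ and trivial $\mathcal F_t$ for $t<1$. Let $\mathcal Q$ consist of the uniform laws on $\{\pm1\}$ and on $\{\pm2\}$. Each is the only martingale measure in its equivalence class, so $\mathcal Q$ is saturated in the sense of [N3].

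The claim $\xi_1=1_{\{1,-2\}}$ has expectation $\frac12$ in both models. Its superhedging price is $1$, because $\mathcal M$ contains a martingale measure carried by $\{1,-2\}$. So without dominating diffusion, the equivalent martingale measures of the individual models do not suffice.

**Borel strategies leave a duality gap.** Let $\omega=(a,z,e)\in\{0,1\}^{\mathbb N}\times\{0,1\}\times\{\pm1\}$. Put $\mathcal F_t=\sigma(a)$ for $t<1$, $X_1=e$ and $\xi_1=1+ze$. Let $\mathcal Q$ be the Borel set of laws under which $z$ is constant, $a_n\to z$ in probability, and $e$ is a fair sign independent of $a$.

By Lemma 6, $a_n\to z$ in probability under every $Q\in\mathcal M$. Hence $z$ is $\mathcal F_0^Q$-measurable and $E^Q[ze]=0$. The price in Theorem A is therefore $1$.

A hedge with capital $x$ must satisfy $|H_1(a)-z|\le x-1$ q.s. If $x<\frac32$, rounding $H_1$ gives a function that identifies the limit of every random $0$–$1$ sequence converging in probability to a constant. Blackwell [Bl] proved that no Borel function does this. So the price with $\mathcal P$-measurable strategies is $\frac32$, attained by $H=\frac12$.

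This example also shows that Theorem A implies the existence of a universally measurable function that identifies limits in probability, the classical application of medial limits. I do not know whether (ML) can be removed from Theorems A and B.
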